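\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ab}{\textup{ab}}

\begin{document}

\title[Heights in composita]{On the growth of heights in composita of number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring generated by the rings of integers of linearly disjoint number fields of degree at most $d$. Man, Technau, Widmer and Yatsyna showed that an element of $R$ of degree $n$ has multiplicative Weil height $\gg(\log n)^{1/d^3}$, and they posed the problem of finding the sharp exponent, which was unknown even for $d=2$. We prove that it is $\frac12+\frac{2}{(d-1)(d+2)}$ for every $d\ge2$. We also find the optimal rate in the theorem of Bombieri and Zannier over $\QQ$: in an abelian extension of bounded exponent, every element of degree $n$ has logarithmic height at least $(1-o(1))\log\log n$, and already for multiquadratic fields the constant $1$ cannot be increased.
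\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All fields of algebraic numbers in this paper are taken inside $\CC$. We write $\OO_K$ for the ring of integers of such a field $K$, we write $h$ for the absolute logarithmic Weil height, and we put $H=\exp h$. Our subject is the rate at which the height must grow with the degree in a compositum of fields of bounded degree. For $d\ge2$ set
\begin{equation}\label{exponents}
\kappa_d=\frac{2}{(d-1)(d+2)}\qquad\text{and}\qquad\theta_d=\frac12+\kappa_d.
\end{equation}
Thus $\theta_2=1$, $\theta_3=7/10$ and $\theta_4=11/18$.

Let $L_0$ be an algebraic extension of $\QQ$, possibly infinite, and let $K_1,K_2,\dots$ be number fields with $2\le[K_i:\QQ]\le d$. Assume that $L_0,K_1,K_2,\dots$ are linearly disjoint over $\QQ$. The \emph{composite ring} of this family is the ring $R$ generated by $\OO_{L_0}$ and all the $\OO_{K_i}$. When the degrees of the $K_i$ are prime, Man, Technau, Widmer and Yatsyna \cite[Theorem 1]{MTWY} proved that
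\[
H(\alpha)\gg_d\big(\log[L_0(\alpha):L_0]\big)^{1/d^3}\qquad(\alpha\in R).
\]
For prime $d$ they used sums of radicals to show that the exponent cannot exceed $1.01+1/d$. They noted that both estimates can be improved, and they raised the problem of finding the sharp exponent, singling out $L_0=\QQ$, $d=2$ as a case which is already difficult. Our first theorem solves this problem, with no restriction to prime degrees.

\begin{theorem}\label{ring}
Let $d\ge2$ and $0<\eps<1/2$.
\begin{enumerate}
\item[(a)] There is a constant $c=c(d,\eps)>0$ such that, for every family as above and every $\alpha$ in its composite ring,
\[
H(\alpha)\ge c\,\big(\log[L_0(\alpha):L_0]\big)^{\theta_d-\eps}.
\]
\item[(b)] There is a family with $L_0=\QQ$ and all $K_i$ of degree $d$ whose composite ring contains, for each $m\ge1$, an element $\alpha_m$ of degree $d^m$ with $H(\alpha_m)\ll_{d,\eps}m^{\theta_d+\eps}$.
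\end{enumerate}
\end{theorem}

If only prime degrees are allowed, as in \cite{MTWY}, the sharp exponent is therefore $\theta_q$, where $q$ is the largest prime not exceeding $d$.

The interest of these rings comes from a question of Bombieri and Zannier \cite{BZ}. Let $\QQ^{(d)}$ be the compositum of all number fields of degree at most $d$, and let $\QQ^{(d)}_{\ab}$ be its maximal abelian subfield. Bombieri and Zannier proved that $\QQ^{(d)}_{\ab}$ has the \emph{Northcott property}, that is, it has only finitely many elements below any given height. They asked whether the same holds for $\QQ^{(d)}$. A positive answer was announced in \cite{Castillo}, but the later papers \cite{Kala,MTWY} treat the question as open, and we do not settle it here. The field $\QQ^{(3)}$ is the field of fractions of a composite ring with $L_0=\QQ^{(2)}$ and cubic fields $K_i$, for which \cite{MTWY} gives the exponent $1/27$ in terms of the degree over $\QQ^{(2)}$. We obtain the following bound in terms of the degree over $\QQ$.

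\begin{corollary}\label{cubic}
If $L_0=\QQ^{(2)}$ and all the $K_i$ are cubic, then every $\alpha$ in the composite ring satisfies $H(\alpha)\gg_\eps(\log[\QQ(\alpha):\QQ])^{7/10-\eps}$.
\end{corollary}

In the abelian case our method applies to all elements of the field, whether or not they are integral, and it gives the optimal rate in the theorem of Bombieri and Zannier.

\begin{theorem}\label{abelian}
For every $d\ge2$ we have
\[
\liminf\frac{h(\alpha)}{\log\log[\QQ(\alpha):\QQ]}=1,
\]
where $\alpha$ runs over $\QQ^{(d)}_{\ab}$ and its degree tends to infinity.
\end{theorem}

The lower bounds in \cite{BZ} and \cite{MTWY}, like the criterion of Widmer \cite{Widmer} which rests on Silverman's inequality \cite{Silverman}, use ramification in one step of a tower of fields. For instance, if $\alpha\in\QQ^{(2)}$ and an odd prime $p$ ramifies in $\QQ(\alpha)$, then comparing $\alpha$ with its image under inertia gives $H(\alpha)\gg p^{1/4}$. This leads to the constant $1/4$ in Theorem \ref{abelian}. To reach the sharp constant we will use all of the fields at once.

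The following language lets us treat the two theorems together. For $x$ in a number field $K$, let $\|x\|$ be the root mean square of the absolute values of the conjugates of $x$. For $K\ne\QQ$ put
\[
\lambda(K)=\min_{x\in\OO_K\setminus\ZZ}\Big\|x-\frac{\Tr_{K/\QQ}x}{[K:\QQ]}\Big\|.
\]

\begin{definition}\label{admissible}
Let $K_0,K_1,\dots,K_m$ be linearly disjoint number fields with compositum $L$, and let $R$ be the ring generated by their rings of integers. An element $\alpha\in L$ is \emph{admissible} if $\alpha\in R$ or if $R=\OO_L$. It \emph{involves} $K_i$ if it does not lie in the compositum of the fields $K_j$ with $j\ne i$.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge2$ and $\kappa,\eps>0$. In the situation of Definition \ref{admissible}, suppose that $[K_i:\QQ]=d$ and $\lambda(K_i)\ge m^\kappa$ for $1\le i\le m$. If $m$ is sufficiently large in terms of $d$, $\kappa$ and $\eps$, then every admissible $\alpha$ which involves all of $K_1,\dots,K_m$ satisfies
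\[
h(\alpha)\ge\Big(\frac12+\kappa-\eps\Big)\log m.
\]
\end{theorem}

Nothing is assumed about the degree or the discriminant of $K_0$. For the proof we view $\alpha$ as a function on the product of the sets of embeddings of the $K_i$, and we apply the product formula twice. The first application shows that if $h(\alpha)=O(\log m)$, then changing one embedding usually changes $\alpha$ by a relative amount of at most $m^{-1/2+o(1)}$. The same holds for the iterated differences of $\alpha$, so that $\alpha$ is close to a sum of functions of one variable on most boxes of bounded dimension. This produces a nonzero minor of the matrix of multiplication by $\alpha$ which is small at most infinite places, and the second application is to this minor.

Relative estimates of this kind, for polynomials of bounded degree on the discrete cube, appear in the work of Kane \cite{Kane} on the conjecture of Gotsman and Linial \cite{GL}. Dimension counts in the filtration by degree go back at least to Smolensky \cite{Smolensky}. To the best of our recollection, bounding the sensitivity of a function by comparing it with this filtration is also the idea of a 2026 preprint of OpenAI on that conjecture. We claim no priority for this idea, and we prove the version that we need.

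Section \ref{cubesec} contains the facts about functions on the cube, and Section \ref{heightsec} relates them to heights. Theorem \ref{main} is proved in Section \ref{mainsec}. We derive the lower bounds stated above in Section \ref{lowersec}, and in Section \ref{sharpsec} we construct the examples which show that they are sharp.

\section{Preliminaries on the discrete cube}\label{cubesec}

Let $Q=\{0,1\}^m$, with coordinates $t_1,\dots,t_m$ and the uniform probability measure. For $q\in Q$ let $q^i$ be the point obtained by changing the $i$th coordinate. For $S\subseteq\{1,\dots,m\}$ put
\[
t^S=\prod_{i\in S}t_i\qquad\text{and}\qquad\chi_S=\prod_{i\in S}(2t_i-1).
\]
Each of these two families is a basis of the space $V$ of complex functions on $Q$, and the $\chi_S$ are orthonormal. Let $V_j$ be the span of the $t^S$ with $|S|\le j$, which is also the span of the corresponding $\chi_S$. We define the \emph{displacement} of $g\in V$ by
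\[
\rho(g)=2^{-m}\sum_{j=0}^m r_j(g),\qquad\text{where}\quad r_j(g)=\dim\big((V_j+gV_j)/V_j\big).
\]
If $g$ takes its values in a subfield of $\CC$, these dimensions may be computed over that subfield. We have $\rho(\overline g)=\rho(g)$ and $\rho(g+g')\le\rho(g)+\rho(g')$. Adding a constant to $g$, or multiplying it by a nonzero constant, does not change $\rho(g)$. If $g$ has no zeros, then $\rho(1/g)=\rho(g)$, because $V_j+g^{-1}V_j=g^{-1}(V_j+gV_j)$.

\begin{lemma}\label{influence}
If $U\in V$ and $|U|\le1$, then the mean of $|U(q^i)-U(q)|^2$ over all pairs $(q,i)$ is at most $16\rho(U)/\sqrt m$.
\end{lemma}

\begin{proof}
Write $U=\sum_Sc_S\chi_S$, and let $P_j$ be the orthogonal projection onto $V_j$. The operator $(1-P_j)UP_j$ has rank $r_j(U)$ and norm at most $1$, so the square of its Hilbert--Schmidt norm is at most $r_j(U)$. We compute this norm in the basis $(\chi_T)$, using $\chi_S\chi_T=\chi_{S\triangle T}$, and sum over $j$. The result is
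\[
\sum_S|c_S|^2\cdot2^{-m}\sum_T\max\big(0,|S\triangle T|-|T|\big)\le\rho(U).
\]
For random $T$, the number $Z=|S\triangle T|-|T|$ is a sum of $|S|$ independent signs. Its second moment is $|S|$ and its fourth moment is at most $3|S|^2$, so by H\"older's inequality the mean of $|Z|$ is at least $\sqrt{|S|/3}$. Since $Z$ is symmetric, we get $\sum_S|S|^{1/2}|c_S|^2\le4\rho(U)$. The mean in the statement equals $\frac4m\sum_S|S||c_S|^2$, and $|S|\le\sqrt m\,|S|^{1/2}$.
\end{proof}

\begin{lemma}\label{relative}
Let $g\in V$ have no zeros, and let $0<\eta\le1\le B$. The proportion of pairs $(q,i)$ for which
\[
\big|\log|g(q)|\big|\le B\qquad\text{and}\qquad|g(q^i)-g(q)|>\eta|g(q)|
\]
is $O\big(B\rho(g)/(\eta\sqrt m)\big)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $u$ be the real or the imaginary part of $g$, so that $\rho(u)\le2\rho(g)$. For real $c$ and $\ell>0$, the function $U=\ell/(u-c+\ell\sqrt{-1})$ satisfies $|U|\le1$ and $\rho(U)=\rho(u)$. If
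\begin{equation}\label{window}
|u(q)-c|\le\ell\qquad\text{and}\qquad|u(q^i)-u(q)|\ge3\ell,
\end{equation}
then $|U(q)|\ge1/\sqrt2$ and $|U(q^i)|\le1/\sqrt5$. By Lemma \ref{influence}, the proportion of pairs satisfying \eqref{window} is $O(\rho(g)/\sqrt m)$.

Now let $(q,i)$ be as in the statement, with $2^j\le|g(q)|<2^{j+1}$. For one of the two choices of $u$ we have $|u(q^i)-u(q)|\ge\eta2^{j-1}$, and also $|u(q)|\le2^{j+1}$. Hence \eqref{window} holds with $\ell=\eta2^j/6$ and with $c$ one of the $O(1/\eta)$ multiples of $\ell$ in $[-2^{j+1},2^{j+1}]$. There are $O(B)$ possible values of $j$.
\end{proof}

We will also need the rank of a standard raising operator. Let $W$ be a complex vector space with basis $u_0,\dots,u_{d-1}$, and consider the endomorphism which sends $u_0$ to $u_1$ and kills the other basis vectors. Let $T_0$ be the endomorphism of $W^{\otimes k}$ obtained by applying it in each factor and summing, and let $r(d,k)$ be the rank of $T_0$.

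\begin{lemma}\label{raising}
For fixed $d\ge2$, the ratio $r(d,k)/d^k$ tends to $1$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Regard $W$ as the sum of the standard representation of $\mathfrak{sl}_2$ and $d-2$ trivial ones, in such a way that $T_0$ is the raising operator on $W^{\otimes k}$. The dimension of its kernel is the number of irreducible summands, which is the sum of the dimensions of the weight spaces of weights $0$ and $1$. After division by $d^k$, this is the probability that $Z_1+\dots+Z_k\in\{0,1\}$, where the $Z_i$ are independent, take each of the values $\pm1$ with probability $1/d$, and are zero otherwise. It tends to $0$ by the central limit theorem.
\end{proof}

\section{Heights and congruences between conjugates}\label{heightsec}

In this section and the next we use the notation of Definition \ref{admissible}, with $[K_i:\QQ]=d$ for $i\ge1$. Let $\Omega_i$ be the set of complex embeddings of $K_i$. By linear disjointness, the set of embeddings of $L$ is
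\[
\Omega=\Omega_0\times\Omega_1\times\dots\times\Omega_m.
\]
We give $\Omega$ the uniform probability measure, and we identify $\beta\in L$ with the function $\beta(\omega)=\omega(\beta)$. If $\beta\ne0$, this function has no zeros, and
\begin{equation}\label{logmean}
\frac1{|\Omega|}\sum_{\omega}\big|\log|\beta(\omega)|\big|\le h(\beta)+h(1/\beta)=2h(\beta).
\end{equation}
Let $F$ be the normal closure of $L$. For a place $v$ of $F$, let $|\cdot|_v$ extend the usual absolute value on $\QQ$ below $v$, and put $n_v=[F_v:\QQ_v]/[F:\QQ]$.

Admissibility will be used in the following form. For a prime $p$ let $R_p=R\otimes\ZZ_{(p)}$. If $\beta$ is admissible, there are $a,b\in R_p$ with
\begin{equation}\label{fraction}
\beta=a/b\qquad\text{and}\qquad|b(\omega)|_v^{-1}=\max(1,|\beta(\omega)|_v)\quad\text{for all $\omega\in\Omega$ and $v\mid p$}.
\end{equation}
Indeed, if $\beta\in R$ we take $b=1$. If $R=\OO_L$, then $R_p$ is a principal ideal domain, and we take $a$ and $b$ coprime.

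Let $K$ be a number field of degree $d$ with normal closure $\widetilde K$. For distinct embeddings $x,y$ of $K$, let $\mathfrak d(x,y)$ be the ideal of $\OO_{\widetilde K}$ generated by the differences $x(a)-y(a)$ with $a\in\OO_K$, and put
\[
s(x,y)=\frac{\log N\mathfrak d(x,y)}{[\widetilde K:\QQ]}.
\]
The \emph{congruence graph} of $K$ has the embeddings of $K$ as vertices, with $x$ and $y$ adjacent when $s(x,y)\ge2$. The Galois group acts on this graph and is transitive on the vertices, so the graph is regular.

\begin{lemma}\label{connected}
If $\lambda(K)$ is sufficiently large in terms of $d$, then the congruence graph of $K$ is connected.
\end{lemma}

\begin{proof}
The components form a system of blocks for the Galois action. Hence there is a subfield $K'\subseteq K$ such that two embeddings lie in the same component exactly when they agree on $K'$. Suppose that $K'\ne\QQ$, and let $p$ ramify in $K'$. There are then an embedding $x$ and an element $\tau$ of the inertia group of a prime $\mathfrak P\mid p$ of $\widetilde K$ such that $x$ and $\tau x$ differ on $K'$. They are not adjacent, while $\mathfrak P$ divides $\mathfrak d(x,\tau x)$. Therefore $(\log p)/d!\le s(x,\tau x)<2$. By the theorem of Hermite and Minkowski, $K'$ belongs to a finite set of fields depending only on $d$. Since $\lambda(K)\le\lambda(K')$, this bounds $\lambda(K)$.
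\end{proof}

A \emph{congruence cube} is a subset $\{x_0\}\times\prod_{i=1}^m\{x_i,y_i\}$ of $\Omega$ in which $x_i$ and $y_i$ are adjacent for each $i\ge1$. We identify it with $Q$ by letting $t_i=0$ correspond to $x_i$.

\begin{proposition}\label{displacement}
If $g$ is the restriction of an admissible element $\beta$ to a congruence cube, then $\rho(g)\le h(\beta)$.
\end{proposition}

\begin{proof}
In this proof $V$ and $V_j$ consist of functions with values in $F$. Put $n=2^m$, $r=n\rho(g)$ and $J=\sum_T|T|=mn/2$. Let $\Gamma=\{(f,gf):f\in V\}$, and consider the generator
\[
\xi=\bigwedge_T\,(t^T,gt^T)\in\textstyle\bigwedge^n(V\oplus V)
\]
of $\bigwedge^n\Gamma$. Give the basis vectors $(t^S,0)$ and $(0,t^S)$ the degree $|S|$, and give a wedge product of basis vectors the sum of their degrees.

Choose a basis of $\Gamma$ adapted to the subspaces $\Gamma_j=\Gamma\cap(V_j\oplus V_j)$. The parts of highest degree of its members are linearly independent. Since $\dim\Gamma_j=\dim V_j-r_j(g)$, it follows that the highest degree occurring in $\xi$ is
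\[
\sum_{j=0}^m(n-\dim\Gamma_j)=J+r.
\]
Let $\Delta\in F$ be a nonzero coefficient of $\xi$ in this degree, and let $S_1,\dots,S_n$ be the sets which index the corresponding basis vectors. If $\nu_i$ denotes the number of $l$ with $i\in S_l$, minus $n/2$, then $\sum_i\nu_i=r$. We estimate $\Delta$ at each place $v$ in terms of
\[
M_v=\prod_{q\in Q}\max(1,|g(q)|_v).
\]

Let $v$ be infinite. The functions $z^S=2^{-|S|}\chi_S$ differ from the $t^S$ by terms of lower degree. So replacing the $t^S$ by the $z^S$ changes neither $\xi$ nor its coefficients of highest degree. It follows that $\pm2^{-r}\Delta$ is a minor of the matrix of multiplication by $g$ in the orthonormal basis $(\chi_S)$. At $v$ the singular values of this matrix are the numbers $|g(q)|_v$, and hence
\begin{equation}\label{arch}
|\Delta|_v\le2^rM_v.
\end{equation}

Let $v$ lie over the prime $p$. Put $\delta_{i,v}=\max_{a\in\OO_{K_i}}|x_i(a)-y_i(a)|_v$ and $\sigma_{i,v}=\delta_{i,v}^{2/s(x_i,y_i)}$. Because $s(x_i,y_i)\ge2$, we have
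\begin{equation}\label{radii}
\delta_{i,v}\le\sigma_{i,v}\le1\qquad\text{and}\qquad\sum_{v\nmid\infty}n_v\log\sigma_{i,v}=-2.
\end{equation}
Write $\sigma^S=\prod_{i\in S}\sigma_{i,v}$. As $t^St^T=t^{S\cup T}$, the functions $\sum c_St^S$ with $|c_S|_v\le\sigma^S$ for all $S$ form a ring. For $i\ge1$, an element $a\in\OO_{K_i}$ restricts to $x_i(a)+(y_i(a)-x_i(a))t_i$, while the elements of $\OO_{K_0}$ restrict to constants. So this ring contains the restriction of every element of $R_p$. If $f$ belongs to it, then the coefficient of $t^S$ in $ft^T$ has absolute value at most $\sigma^S/\sigma^T$. Now write $\beta=a/b$ as in \eqref{fraction}. We have
\[
\bigwedge_T\,(bt^T,at^T)=\Big(\prod_{q\in Q}b(q)\Big)\xi,
\]
and the ultrametric inequality gives
\begin{equation}\label{nonarch}
|\Delta|_v\le M_v\prod_{i=1}^m\sigma_{i,v}^{\nu_i}.
\end{equation}

Each $g(q)$ is a conjugate of $\beta$, so $\sum_vn_v\log M_v=nh(\beta)$. The product formula, with \eqref{arch}, \eqref{radii} and \eqref{nonarch}, yields $(2-\log2)r\le nh(\beta)$.
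\end{proof}

Fix $0<\eps<1/2$, and from now on put
\[
\eta=m^{-1/2+\eps}.
\]
For $1\le i\le m$, the \emph{$i$-line} through $\omega\in\Omega$ consists of the $d$ points which agree with $\omega$ outside the $i$th coordinate. We call the pair $(i,\omega)$ \emph{stable for $\beta$} if $|\beta(\omega')-\beta(\omega)|\le\eta|\beta(\omega)|$ for all $\omega'$ on this line.

\begin{proposition}\label{stable}
Suppose that the congruence graphs of $K_1,\dots,K_m$ are connected, and that $\beta$ is admissible with $h(\beta)\le C\log m$. Then the proportion of pairs $(i,\omega)$ which are not stable for $\beta$ is $O_{C,d,\eps}(m^{-\eps/3})$.
\end{proposition}

\begin{proof}
We may assume that $\beta\ne0$. Choose a congruence cube, a point $\omega$ of it and an index $i$, each uniformly at random, and let $\omega'$ be the neighbor of $\omega$ in the cube in direction $i$. Since the graphs are regular, $(i,\omega)$ is uniformly distributed, and $(\omega,\omega')$ is a uniformly distributed oriented edge of the congruence graph on the $i$-line through $\omega$.

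Let $B=m^{\eps/2}$. By \eqref{logmean}, the probability that $|\log|\beta(\omega)||>B$ is $O(m^{-\eps/2}\log m)$. On each cube we apply Lemma \ref{relative}, with $\eta/(2d)$ in place of $\eta$, together with Proposition \ref{displacement}. We find that
\begin{equation}\label{edge}
|\beta(\omega')/\beta(\omega)-1|\le\eta/(2d)
\end{equation}
fails with probability $O(m^{-\eps/2}\log m)$. A line carries fewer than $d^2$ oriented edges, so on all but a proportion $O(m^{-\eps/3})$ of the lines, \eqref{edge} holds for every one of them. Any two points of such a line are joined by a path of fewer than $d$ edges, and $(1+\eta/(2d))^d-1\le\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

Let $\alpha$ be as in the theorem. We may assume that $\eps<1/2$ and that $h(\alpha)\le(\frac12+\kappa)\log m$. Fix an integer $k\ge1$, and put
\[
X=m^\kappa,\qquad N=d^k,\qquad r=r(d,k).
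\]
In this section the implied constants depend only on $d$, $\kappa$, $\eps$ and $k$, and $m$ is large in terms of these. In particular the congruence graphs are connected, by Lemma \ref{connected}. We will prove that
\begin{equation}\label{goal}
h(\alpha)\ge\frac rN\Big(\frac12+\kappa-\eps\Big)\log m-O(1).
\end{equation}
Since $\eps$ and $k$ are arbitrary, this and Lemma \ref{raising} give the theorem.

Let $E_i$ be the operator which averages a function over $i$-lines, let $D_i=1-E_i$, and write $E_S$ and $D_S$ for the products of these commuting operators over $i\in S$. On $L$, the operator $dE_i$ is the trace to the compositum of the $K_j$ with $j\ne i$. Thus $dD_i$ preserves $L$ and $R$, and $D_i\alpha\ne0$ for each $i$. For $|S|\le k$, the element $d^{|S|}D_S\alpha$ is admissible. It is a combination of at most $N$ conjugates of $\alpha$ with bounded integer coefficients, so its height is $O(\log m)$. The conclusion of Proposition \ref{stable} therefore holds for $D_S\alpha$.

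Let $I\subseteq\{1,\dots,m\}$ have $k$ elements. An \emph{$I$-box} is a subset of $\Omega$ obtained by fixing the coordinates outside $I$. We identify it with $\prod_{i\in I}\Omega_i$, and we write $\|\cdot\|$ for the root mean square norm of functions on it. Such a function decomposes orthogonally as
\[
f=\sum_{S\subseteq I}f_S,\qquad f_S=D_SE_{I\setminus S}f,
\]
where $f_S$ depends only on the coordinates in $S$. We call the box \emph{good} if $(i,\omega)$ is stable for $D_S\alpha$ whenever $\omega$ lies in the box, $i\in I$, and $S\subseteq I\setminus\{i\}$.

Let $f$ be the restriction of $\alpha$ to a good box, and let $\mu=\max|f|$. Stability gives $|D_iD_Sf|\le\eta|D_Sf|$ at every point, for $i\notin S$. Consequently
\begin{gather}
\min|f|\ge\mu/2,\qquad\|f_S\|\le\eta^{|S|}\mu,\label{good1}\\
\|f_S\|\le\eta\|D_if\|\quad\text{if $i\in S$ and $|S|\ge2$}.\label{good2}
\end{gather}
Since $D_if$ is the sum of the $f_S$ with $i\in S$, we also have
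\begin{equation}\label{good3}
\|f_{\{i\}}\|=(1+O(\eta))\|D_if\|.
\end{equation}

\begin{lemma}\label{choice}
The set $I$ can be chosen so that
\begin{enumerate}
\item[(a)] the proportion of $I$-boxes which are not good is at most $m^{-\eps/6}$, and
\item[(b)] on some good $I$-box, the numbers $\|f_{\{i\}}\|$ for $i\in I$ are nonzero and lie within a factor of $4$ of one another.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i_1,\dots,i_k\in\{1,\dots,m\}$ and $\omega\in\Omega$ independently and uniformly, and let $I=\{i_1,\dots,i_k\}$. The indices are distinct except with probability $O(1/m)$. Each $i_l$ is independent of the others, so Proposition \ref{stable} and a union bound show that the box through $\omega$ is good except with probability $O(m^{-\eps/3})$. By Markov's inequality, (a) holds except with probability $O(m^{-\eps/6})$.

Let $\gamma_i(\omega)>0$ be the root mean square of $D_i\alpha$ on the $i$-line through $\omega$. By \eqref{logmean}, the mean of $|\log\gamma_i(\omega)|$ is $O(\log m)$. Hence there is an integer $j$ such that $2^j\le\gamma_i(\omega)<2^{j+1}$ for a proportion $\gg1/\log m$ of the pairs $(i,\omega)$. Conditioning on $\omega$ and using Jensen's inequality, we see that this holds for all the pairs $(i_l,\omega)$ with probability $\gg(\log m)^{-k}$. This exceeds the total probability of the exceptions above, so we can make a choice for which it holds and no exception occurs.

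On a good box, $D_i\alpha$ changes by a factor $1+O(\eta)$ when the coordinates in $I\setminus\{i\}$ are changed. Therefore $\|D_if\|=(1+O(\eta))\gamma_i(\omega)$, and (b) follows from \eqref{good3}.
\end{proof}

Fix such a set $I$. For $i\in I$, the numbers $x-d^{-1}\Tr_{K_i/\QQ}x$ with $x\in\OO_{K_i}$ form a Euclidean lattice of rank $d-1$ whose nonzero vectors have norm at least $X$. By Hermite's reduction theory, it has a basis $e_{i,1},\dots,e_{i,d-1}$ for which the product of the norms is at most a constant times the covolume. Put $e_{i,0}=1$. For $\ba=(a_i)\in\{0,\dots,d-1\}^I$, let $|\ba|$ be the number of nonzero entries of $\ba$, and set
\[
e_\ba=\prod_{i\in I}e_{i,a_i},\qquad w(\ba)=\prod_{i\in I}\|e_{i,a_i}\|,\qquad u_\ba=e_\ba/w(\ba).
\]
The $u_\ba$ are unit vectors, and they form a basis of the functions on an $I$-box with Gram determinant $\gg1$. So the passage from this basis to an orthonormal one, and back, is given by bounded matrices. Let $M(f)$ be the matrix of multiplication by $f$ in the basis $(u_\ba)$.

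Let $\cA$ and $\cB$ be sets of multi-indices of the same size. We call the pair $(\cA,\cB)$ \emph{ascending} if
\[
\sum_{\bb\in\cB}|\bb|-\sum_{\ba\in\cA}|\ba|=r\qquad\text{and}\qquad\prod_{\bb\in\cB}w(\bb)\ge X^r\prod_{\ba\in\cA}w(\ba).
\]
This property is preserved when a common element is removed from both sets. We write $\det_{\cA,\cB}$ for the minor with columns $\cA$ and rows $\cB$.

\begin{lemma}\label{nonzero}
If $f$ is the restriction of $\alpha$ to the box in Lemma \ref{choice}(b), then $\det_{\cA,\cB}M(f)\ne0$ for some ascending pair.
\end{lemma}

\begin{proof}
Let $\gamma=\max_i\|f_{\{i\}}\|$, $\ell_i=f_{\{i\}}/\gamma$ and $\ell=\sum_i\ell_i$. Then $1/4\le\|\ell_i\|\le1$, and \eqref{good2} and \eqref{good3} give
\begin{equation}\label{linear}
\gamma^{-1}M(f-f_\emptyset)=M(\ell)+O(\eta).
\end{equation}
The entry of $M(\ell)$ in column $\ba$ and row $\bb$ vanishes if $|\bb|>|\ba|+1$. The entries with $|\bb|=|\ba|+1$ make up the matrix of $T=\sum_iT_i$, where $T_i$ acts in the $i$th tensor factor, sends $1$ to $\ell_i$, and kills the functions of mean zero. The operator $T$ is conjugate to the operator $T_0$ of Lemma \ref{raising} by a bounded matrix with bounded inverse. Hence $\bigwedge^rT$ has norm $\gg1$, and $|\det_{\cA,\cB}T|\gg1$ for some sets $\cA$, $\cB$ of size $r$.

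A nonzero term of this minor matches each $\ba\in\cA$ with an element $\bb\in\cB$ obtained by changing one zero entry of $\ba$ to a nonzero one. For such a match $w(\bb)\ge Xw(\ba)$, so $(\cA,\cB)$ is ascending. In a nonzero term of $\det_{\cA,\cB}M(\ell)$, the $r$ differences $|\bb|-|\ba|$ are at most $1$ and have sum $r$, so they all equal $1$. Thus $\det_{\cA,\cB}M(\ell)=\det_{\cA,\cB}T$, and \eqref{linear} shows that $\det_{\cA,\cB}M(f-f_\emptyset)\ne0$.

Finally, $f_\emptyset$ is constant, so $M(f-f_\emptyset)$ differs from $M(f)$ by a scalar matrix. The last minor is therefore a linear combination of minors of $M(f)$ indexed by pairs obtained from $(\cA,\cB)$ by removing common elements. One of these is nonzero.
\end{proof}

\begin{lemma}\label{small}
Let $(\cA,\cB)$ be ascending, let $f$ be the restriction of $\alpha$ to an $I$-box, and let $\Pi=\prod_\omega\max(1,|f(\omega)|)$, the product being over the box. Then $\det_{\cA,\cB}M(f)=O(\Pi)$. If the box is good, then $\det_{\cA,\cB}M(f)=O(\eta^r\Pi)$.
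\end{lemma}

\begin{proof}
Multiplication by $f$ has singular values $|f(\omega)|$, so each of its exterior powers has norm at most $\Pi$. This gives the first bound.

The entry of $M(f_S)$ in column $\ba$ and row $\bb$ is $O(\|f_S\|)$. It vanishes unless $\ba$ and $\bb$ agree outside $S$, in which case $|S|\ge|\bb|-|\ba|$. On a good box, \eqref{good1} therefore shows that the corresponding entry of $M(f)$ is $O(\mu\eta^{|\bb|-|\ba|})$. So the minor is $O(\mu^{|\cA|}\eta^r)$. By \eqref{good1} again, $\mu^{|\cA|}\le\max(1,\mu)^N\le2^N\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L'$ be the compositum of the $K_j$ with $0\le j\le m$ and $j\notin I$. The $e_\ba$ form a basis of $L$ over $L'$, and for $\beta\in L$ we let $A(\beta)$ be the matrix of multiplication by $\beta$ in this basis. Take the pair given by Lemma \ref{nonzero}, and put $\Delta=\det_{\cA,\cB}A(\alpha)\in L'$.

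The $I$-boxes correspond to the embeddings $y$ of $L'$. If $f$ is the restriction of $\alpha$ to the box of $y$, then
\[
y(\Delta)=\frac{\prod_{\ba\in\cA}w(\ba)}{\prod_{\bb\in\cB}w(\bb)}\,{\det}_{\cA,\cB}M(f).
\]
In particular $\Delta\ne0$, so $z=N_{L'/\QQ}\Delta$ is a nonzero rational number. There are $|\Omega|/N$ boxes, and Lemmas \ref{choice}(a) and \ref{small} give
\begin{equation}\label{infinite}
\frac{\log|z|}{|\Omega|}\le\frac1{|\Omega|}\sum_\omega\log^+|\alpha(\omega)|-\frac rN\log X+\frac rN\big(1-m^{-\eps/6}\big)\log\eta+O(1).
\end{equation}

Let $p$ be a prime, fix a place $v\mid p$ of $F$, and write $\alpha=a/b$ as in \eqref{fraction}. We have $d^ke_\ba\in R$ and $d^kR\subseteq\sum_\ba\OO_{L'}e_\ba$, so the entries of $d^{2k}A(a)$ and $d^{2k}A(b)$ are integral at $p$. The identity
\[
\begin{pmatrix}A(b)\\A(a)\end{pmatrix}=\begin{pmatrix}1\\A(\alpha)\end{pmatrix}A(b)
\]
shows that $\pm\Delta\,N_{L/L'}b$ is an $N\times N$ minor of the matrix on the left. Hence $d^{2kN}\Delta\,N_{L/L'}b$ is integral at $p$. Taking its norm to $\QQ$ and using \eqref{fraction}, we obtain
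\begin{equation}\label{finite}
\frac{\log|z|_p}{|\Omega|}\le\frac1{|\Omega|}\sum_\omega\log^+|\alpha(\omega)|_v-2k\log|d|_p.
\end{equation}

Add \eqref{infinite} to the inequalities \eqref{finite} for all $p$. The left sides sum to zero, and the terms containing $\alpha$ sum to $h(\alpha)$. This proves \eqref{goal}.
\end{proof}

\section{Lower bounds: proofs of Theorem \ref{ring}(a) and Theorem \ref{abelian}}\label{lowersec}

We start with two remarks on Definition \ref{admissible}. First, if $J$ is the set of $i\ge1$ such that $\alpha$ involves $K_i$, then $\alpha$ lies in the compositum of $K_0$ and the $K_i$ with $i\in J$, since it is unchanged by averaging over each of the other coordinates. Second, we may absorb any of the fields $K_i$ into $K_0$. This can only enlarge $R$, so $\alpha$ stays admissible, and it does not affect whether $\alpha$ involves the remaining fields.

The next count is the one which underlies Schmidt's bound \cite{Schmidt} for the number of fields of given degree and bounded discriminant.

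\begin{lemma}\label{count}
For $X\ge1$, a linearly disjoint family of fields with degrees between $2$ and $d$ has $O_d(X^{1/\kappa_d})$ members $K$ with $\lambda(K)\le X$.
\end{lemma}

\begin{proof}
Each such member contains a nonzero algebraic integer of trace zero whose conjugates are $O_d(X)$. This number is irrational, so different members give different numbers. Its minimal polynomial has the form $t^e+c_2t^{e-2}+\dots+c_e$ with $e\le d$ and $c_j=O_d(X^j)$, and $2+3+\dots+d=1/\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}(a)]
The element $\alpha$ lies in the ring generated by finitely many of the $\OO_{K_i}$ and by $\OO_{K_0}$, for some number field $K_0\subseteq L_0$. With $J$ as above, $[L_0(\alpha):L_0]\le d^{|J|}$, so it is enough to show that $H(\alpha)\gg|J|^{\theta_d-\eps}$. As $H\ge1$, we may assume that $|J|$ is large.

Let $m=\lfloor c|J|\rfloor$, where $c>0$ is small in terms of $d$. By Lemma \ref{count}, at least half of the $i\in J$ satisfy $\lambda(K_i)\ge m^{\kappa_d}$. Among these we can choose $m$ for which the $K_i$ have a common degree. We absorb all other fields into $K_0$ and apply Theorem \ref{main} with $\kappa=\kappa_d$. It gives $H(\alpha)\ge m^{\theta_d-\eps}$.
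\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
The field $\QQ^{(2)}$ is the compositum of $\QQ(\zeta_8)$ and the quadratic fields of odd prime conductor. These fields have pairwise coprime discriminants, so they are linearly disjoint and their rings of integers generate that of $\QQ^{(2)}$. Now apply Theorem \ref{ring}(a), with $d=3$ and base field $\QQ(\zeta_8)$, to these quadratic fields together with the $K_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
The exponent of $\Gal(\QQ^{(d)}_{\ab}/\QQ)$ divides $e=d!$. For a prime $p$, let $C_p$ be the largest subfield of $\QQ(\zeta_{p^\infty})$ whose Galois group has exponent dividing $e$. Its degree $d_p$ lies between $2$ and $2e$. By the Kronecker--Weber theorem, any $\alpha\in\QQ^{(d)}_{\ab}$ lies in a compositum of finitely many $C_p$. These fields have pairwise coprime discriminants, so they are linearly disjoint and $R=\OO_L$. Thus $\alpha$ is admissible. If $J$ is the set of $p$ such that $\alpha$ involves $C_p$, then $[\QQ(\alpha):\QQ]\le(2e)^{|J|}$.

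We claim that $\lambda(C_p)\gg_d\sqrt p$ for $p>2e$. Let $x$ be a nonzero integer of $C_p$ of trace zero. The prime $p$ is totally ramified, and if $\mathfrak p$ lies over it, then $0=\Tr x\equiv d_px\pmod{\mathfrak p}$. So $x\in\mathfrak p$, and the positive integer $\Tr(x\overline x)=d_p\|x\|^2$ is divisible by $p$. This gives $\lambda(C_p)\ge d_p^{-3/2}\sqrt p$.

At least half of the primes in $J$ exceed $|J|/2$. When $|J|$ is large, we can therefore choose $m\gg_d|J|$ of them for which the $C_p$ have a common degree and $\lambda(C_p)\ge m^{1/2}$. Theorem \ref{main} with $\kappa=1/2$ shows that the limit inferior is at least $1$. The reverse inequality follows from the case $d=2$ of Theorem \ref{ring}(b), which is proved in the next section.
\end{proof}

\section{Sharpness: proof of Theorem \ref{ring}(b)}\label{sharpsec}

We need linearly disjoint families for which Lemma \ref{count} is sharp. Define the \emph{size} of a polynomial $t^d+c_1t^{d-1}+\dots+c_d\in\ZZ[t]$ to be $\max_j|c_j|^{1/j}$. We use two known results.
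\begin{enumerate}
\item[(i)] When the monic integer polynomials of degree $d$ are ordered by size, those with squarefree discriminant have positive density (Bhargava, Shankar and Wang \cite[Theorem 1.1]{BSW}).
\item[(ii)] If $K$ has degree $d$, then up to translation by $\ZZ$ there are $O_d(1)$ elements $x$ with $\OO_K=\ZZ[x]$ (Evertse and Gy\H{o}ry \cite{EG}).
\end{enumerate}

Let $d\ge3$, and let $\mathcal P$ be the set of irreducible monic integer polynomials of degree $d$ with squarefree discriminant. A root of $P\in\mathcal P$ generates the full ring of integers of its field. The Galois group of $P$ is transitive and is generated by its inertia groups, each of which is trivial or generated by a transposition. Hence it is $S_d$. We define the \emph{type} of $P$ to be its discriminant if $d\le4$, and its splitting field if $d\ge5$.

\begin{lemma}\label{types}
For large $X$, the polynomials in $\mathcal P$ of size at most $X$ have $\gg_dX^{1/\kappa_d}$ different types.
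\end{lemma}

\begin{proof}
Put $a=1/\kappa_d=d(d+1)/2-1$. Reducible polynomials have density zero, as one sees by reducing modulo any large finite set of primes. So by (i) there are $\gg X^{a+1}$ polynomials in question, and they fall into $\gg X^a$ classes under translation by $\ZZ$. If $d\ge5$ we are done by (ii), because a splitting field has $O_d(1)$ subfields.

Let $d$ be $3$ or $4$, so that $a$ is $5$ or $9$. To $P$ we attach $P^*(t)=d^dP((t-c_1)/d)$. This is a monic integer polynomial of size $O(X)$ with no term of degree $d-1$. It determines the translation class of $P$, and its discriminant is $d^{d(d-1)}\disc P$. We have $27\disc P^*=4A^3-B^2$, where
\begin{align*}
(A,B)&=(-3u,\ -27v)&&\text{if }P^*=t^3+ut+v,\\
(A,B)&=(u^2+12w,\ 6uA-8u^3-27v^2)&&\text{if }P^*=t^4+ut^2+vt+w.
\end{align*}

We first show that $\gg X^a$ pairs $(A,B)$ occur. This is clear for $d=3$. For $d=4$, two polynomials with the same $(A,B)$ are determined by $(A,u,u',v,v')$, and
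\[
27(v^2-v'^2)=(u-u')\big(6A-8(u^2+uu'+u'^2)\big).
\]
There are $O(X^8)$ triples $(A,u,u')$. If the right side is nonzero, the divisor bound leaves $O(X^{1/2})$ choices of $(v,v')$. The right side vanishes for $O(X^6)$ triples, and each of these allows $O(X^3)$ choices. So there are $O(X^9)$ coincidences in all, and the claim follows from the Cauchy--Schwarz inequality.

Next, suppose that $4A^3-B^2=4A'^3-B'^2$. If $A=A'$, then $B'=\pm B$. There are $O(X^{a-1})$ pairs with $A\ne A'$, and each allows $O(X^{1/2})$ choices of $(B,B')$. A second application of the Cauchy--Schwarz inequality shows that $\gg X^a$ discriminants occur.
\end{proof}

\begin{lemma}\label{independent}
If $P_1,\dots,P_m\in\mathcal P$ have distinct types, then the Galois group $G\le S_d^m$ of their product contains $A_d^m$.
\end{lemma}

\begin{proof}
Let $F_i$ be the splitting field of $P_i$. By symmetry, it suffices to show that $F'=F_m\cap(F_1\cdots F_{m-1})$ has degree at most $2$. Suppose not. Then $\Gal(F'/\QQ)$ is a quotient of $S_d$ of order greater than $2$, so it has a chief factor $C$ isomorphic to $A_d$ if $d\ge5$, and to $A_3$ if $d\le4$.

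We let $G$ act on all these groups by conjugation. The Galois group of $F_1\cdots F_{m-1}$ is a subdirect product of the groups $\Gal(F_i/\QQ)$ with $i<m$. It therefore has a normal series whose factors are $G$-isomorphic to normal subgroups of these groups. By the Jordan--H\"older theorem for groups with operators, $C$ is $G$-isomorphic to a chief factor of $\Gal(F_i/\QQ)$ for some $i<m$. It is also a chief factor of $\Gal(F_m/\QQ)$.

Consider the fixed field of the kernel of the action of $G$ on $C$. If $d\ge5$, it equals both $F_i$ and $F_m$. If $d\le4$, it equals both $\QQ(\sqrt{\disc P_i})$ and $\QQ(\sqrt{\disc P_m})$, and the discriminants are squarefree. In either case $P_i$ and $P_m$ have the same type, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}(b)]
Suppose first that $d\ge3$. Choose a polynomial of least size of each type, and list these as $P_1,P_2,\dots$ in order of size. By Lemma \ref{types}, $P_i$ has size $O(i^{\kappa_d})$. Let $x_i$ be a root of $P_i$, and put $\vartheta_i=dx_i-\Tr x_i$, so that $\|\vartheta_i\|\ll i^{\kappa_d}$. If $d=2$, let $\vartheta_i$ be the square root of the $i$th prime, so that $\|\vartheta_i\|\ll i^{\kappa_2+\eps}$.

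Put $K_i=\QQ(\vartheta_i)$ and $\alpha_m=\vartheta_1+\dots+\vartheta_m$. The Galois group of the normal closure of $K_1\cdots K_m$ contains a direct product of $m$ transitive groups of degree $d$. For $d=2$ it is $S_2^m$, and for $d\ge3$ we use Lemma \ref{independent}. Hence the $K_i$ are linearly disjoint.

Suppose that two embeddings $\omega,\omega'$ of $K_1\cdots K_m$ agree on $\alpha_m$. We average the relation $\sum_j(\omega(\vartheta_j)-\omega'(\vartheta_j))=0$ over all the direct factors except the $i$th. Since the $\vartheta_j$ have trace zero, this gives $\omega(\vartheta_i)=\omega'(\vartheta_i)$. So $\omega=\omega'$, and $\alpha_m$ has degree $d^m$.

Finally, $\alpha_m$ is an algebraic integer, and the $\vartheta_i$ are orthogonal as functions on the set of embeddings. From $\log^+t\le\frac12\log(1+t^2)$ and the concavity of the logarithm we conclude that
\[
H(\alpha_m)^2\le1+\|\alpha_m\|^2=1+\sum_{i=1}^m\|\vartheta_i\|^2\ll m^{1+2\kappa_d+2\eps}=m^{2\theta_d+2\eps}.\qedhere
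\]
\end{proof}

\end{document}
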